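\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\LS}{\L[\cS^\dagger]}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\renewcommand{\P}{\mathscr P}
\newcommand{\Q}{\mathscr Q}
\newcommand{\R}{\mathscr R}
\newcommand{\T}{\mathscr T}
\newcommand{\Y}{\mathscr Y}
\newcommand{\Z}{\mathscr Z}
\newcommand{\bP}{\mathbf P}
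\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ce}{\triangleright}
\newcommand{\ngm}{\mathbin{\Diamond\!\!\to}}
\DeclareMathOperator*{\colim}{colim}

\title{Multimodal Adjoint Type Theory\\ in Diagrams of Topoi and $\infty$-Topoi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shulman interpreted extensional Multimodal Adjoint Type Theory (MATT) in diagrams of locally cartesian closed categories, provided that the categories have, and the functors preserve, limits as large as the shape of the diagram. We show that finite limits suffice for every shape. We then treat the intensional theory. Every homotopy coherent diagram of locally cartesian closed $\infty$-categories and left exact functors, indexed by the mode theory, is presented by a strict model of MATT. For $\infty$-topoi and accessible functors, the model has cumulative univalent universes closed under the modalities. Right adjoints that are not already named in the shape can be added freely when the shape is an ordinary category. For 2-categorical shapes this can fail: we exhibit a finite diagram of presheaf $\infty$-topoi and geometric morphisms that no model of the resulting adjoint type theory presents.
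\end{abstract}

\section{Introduction}

A \emph{multimodal type theory} is meant to be a language for a whole diagram of categories. The shape of the diagram is a 2-category $\M$, the mode theory, and each morphism $\mu$ of $\M$ gives an operator on types. In MTT~\cite{mtt}, FitchTT~\cite{fitch}, and their common generalization MATT~\cite{matt}, the rules for this operator also involve an operation $\Gamma/\mu$ on contexts, called a lock, which behaves like its left adjoint. Most diagrams one meets do not supply such left adjoints.

Shulman~\cite{matt} supplied them by a construction called co-dextrification. It interprets extensional MATT in a diagram $\C:\L\to\Cat$ of locally cartesian closed categories when $\L$ is $\kappa$-small and the categories have, and the functors preserve, $\kappa$-small limits~\cite[Theorem~6.3]{matt}. For topoi and arbitrary geometric morphisms this covers finite $\L$. The first two questions in~\cite[\S7]{matt} ask whether the hypothesis on limits can be weakened, and whether intensional MATT can be interpreted in any diagram of $\infty$-topoi.

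For a single $\infty$-category, strict models were constructed by Shulman~\cite{univ} and Cherradi~\cite{cherradi}, and proofs of the internal language conjecture have recently been given by Maruyama~\cite{maruyama} and Petrowitsch~\cite{petrowitsch}. For diagrams, Uemura~\cite{uemura} reconstructs certain diagrams of $\infty$-topoi from lex modalities on their oplax limits. We know of no earlier interpretation of a type theory with locks in general diagrams of $\infty$-topoi.

We will answer both questions. The hypothesis on infinite limits can be deleted (Theorem~\ref{thm:ext}). The second question has two readings, with different answers. If the diagram is indexed by the mode theory itself, the answer is yes, for every mode theory (Corollary~\ref{cor:any} and Theorem~\ref{thm:topos}). If the diagram is indexed by $\L$ and the mode theory is obtained by freely adjoining right adjoints to $\L$, the answer is yes when $\L$ is an ordinary category (Theorem~\ref{thm:main}), and no in general (Theorem~\ref{thm:no}).

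To see the idea, take one left exact functor $\C_\mu:\C_p\to\C_q$. All that we need to know about a $q$-context $\Gamma$ is, for each $V\in\C_q$, the set $\Gamma(V)$ of elements of $V$ that can be built from it. The modal rules say that elements of $V\in\C_p$ built from $\Gamma/\mu$ should be elements of $\C_\mu V$ built from $\Gamma$. So we let a context be a left exact set-valued functor, that is, a pro-object, and we \emph{define} $\Gamma/\mu=\Gamma\circ\C_\mu$. Locks are then strictly 2-functorial. Where co-dextrification computes an infinite limit in $\C_p$, we leave it formal. Kavvos~\cite{kavvos} makes a related use of filters and product-preserving functors in the propositional and simply typed settings. Our types are the local universes of Lumsdaine and Warren~\cite{lw}, on which a left exact functor acts as in~\cite{dra}.

For $\infty$-categories we pass to simplicial presheaves on the pro-objects. Each modality becomes a restriction functor, and so has strict adjoints on both sides. Restriction does not preserve injective fibrations, but a cobar construction repairs this well enough to give positive modalities, without enlarging fibers. We then keep only the types that come from the original diagram. This last step follows the Yoneda approach of Cherradi~\cite{cherradi}, and the ambient universes and the cobar construction come from~\cite{univ}.

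The negative result has a simple source. An adjunction in the mode theory holds judgmentally. Hence an equation between 2-cells that holds after applying a left adjoint can be transposed to a strict equation, and a general diagram of $\infty$-topoi does not support the coherences that this implies.

\section{MATT and its natural models}\label{sec:matt}

We recall what we need from~\cite[\S\S2--3]{matt}. An \textbf{adjoint mode theory} is a 2-category $\M$ with four classes of morphisms: tangible, sharp, transparent, and sinister. Identities are sharp and transparent. The composite $\varrho\mu$ is tangible whenever $\mu$ is sharp and $\varrho$ is transparent. Each sinister $\nu$ has a specified right adjoint $\nu^\dagger$.

A model remains a model when the classes shrink, and we use two choices of them.
\begin{itemize}
\item The \textbf{maximal} classes on $\M$: all morphisms are tangible, sharp, and transparent, and all left adjoints are sinister. MATT then contains MTT over $\M$.
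\item For a class $\cS$ of morphisms in a 2-category $\L$, let $\LS$ be obtained by freely adjoining right adjoints to $\cS$. In the \textbf{standard} classes on $\LS$, the morphisms of $\L$ are transparent and those of $\cS$ are sinister. The tangible and sharp morphisms are those isomorphic to $\varrho$ or $\varrho\nu^\dagger$, with $\varrho\in\L$ and $\nu\in\cS$.
\end{itemize}

\begin{definition}\label{def:model}
A \textbf{model of MATT} over $\M$ consists of a 2-functor $\D:\M^{\mathrm{coop}}\to\Cat$, with locks $\D^\mu$ and a terminal object $\diamond$ in each $\D_p$, and maps $\tau_p:\Tm_p\to\Ty_p$ of presheaves on $\D_p$, with the following structure, natural in $\Gamma$.
\begin{enumerate}[label=(M\arabic*)]
\item For tangible $\mu:p\to q$, the map $(\D^\mu)^*\tau_p$ is representable. The comprehension of $A\in\Ty_p(\D^\mu\Gamma)$ is written $\Gamma\ce^\mu A\to\Gamma$, and we omit $\mu$ if it is an identity.
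\item For sharp $\mu$ and $B\in\Ty_q(\Gamma\ce^\mu A)$, there is a type $\Pi(A,B)$ whose comprehension is a pushforward of that of $B$ along $\Gamma\ce^\mu A\to\Gamma$.
\item For sharp $\mu$, there is a type $\mu\boxdot A$ and a map $j:\Gamma\ce^\mu A\to\Gamma\ce(\mu\boxdot A)$ over $\Gamma$. For transparent $\varrho$, let $\ell:\Gamma\ce^{\varrho\mu}A\to\Gamma\ce^\varrho(\mu\boxdot A)$ be the map induced by $j$. Each lift of $\ell$ to the comprehension of a type over its codomain has a chosen extension to a section.
\item For sinister $\nu:p\to q$, there is a pullback square from $(\D^{\nu^\dagger})^*\tau_q$ to $\tau_p$. Its action on types is written $A\mapsto\nu\ngm A$.
\end{enumerate}
The model is \textbf{extensional} if each mode has unit, $\Sigma$, and extensional identity types. It is \textbf{intensional} if each mode has unit, $\Sigma$, and intensional identity types, and function extensionality.

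It has \textbf{univalent universes} if each mode has subpresheaves $\Ty^0\subseteq\Ty^1\subseteq\dots\subseteq\Ty$, closed under all these type formers including the modal ones, such that $\Ty^n$ is represented by a closed type in $\Ty^{n+1}$ that satisfies the univalence axiom.
\end{definition}

Every pseudofunctor into $\Cat$ is equivalent to a 2-functor, and the structure above transports along equivalences. So when constructing a model we may allow $\D$ to be a pseudofunctor.

We must also say which diagram a model is about. A \textbf{telescope} is a context obtained from $\diamond$ by finitely many comprehensions $\ce^\mu$. Let $\T_p\subseteq\D_p$ be the full subcategory of telescopes. It contains the \textbf{closed types} $\diamond\ce A$.

\begin{lemma}\label{lem:tel}
Let $\varrho:p\to q$ be such that $\varrho\mu$ is tangible whenever $\mu$ is. For each $\Delta\in\T_p$, the presheaf $\Hom(\D^\varrho-,\Delta)$ is represented by a telescope $\T_\varrho\Delta$.
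\end{lemma}
\begin{proof}
Put $\T_\varrho\diamond=\diamond$. Suppose that $\epsilon:\D^\varrho\T_\varrho\Delta\to\Delta$ is universal. A map $\D^\varrho\Gamma\to\Delta\ce^\mu A$ is a map $\theta:\D^\varrho\Gamma\to\Delta$ together with a term of $A[\D^\mu\theta]$ in context $\D^{\varrho\mu}\Gamma$. Such pairs are represented by $(\T_\varrho\Delta)\ce^{\varrho\mu}A[\D^\mu\epsilon]$.
\end{proof}

By uniqueness of representing objects, $\T$ is a pseudofunctor. It is defined on $\M$ for the maximal classes, and on $\L$ for the standard classes on $\LS$.

We assume throughout that every cardinal lies below an inaccessible one, and we enlarge the universe as needed to make given categories small. Locally cartesian closed categories have terminal objects, and \emph{lex} means finite-limit-preserving.

\section{Pro-objects as contexts}\label{sec:pro}

For a small category $\C$ with finite limits, let $\Pro(\C)$ be the opposite of the category of lex functors from $\C$ to sets. For an $\infty$-category, use spaces instead. Let $h:\C\to\Pro(\C)$ be the Yoneda embedding, so that $\Hom(\Gamma,hV)=\Gamma(V)$. The next two lemmas hold in both settings.

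\begin{lemma}\label{lem:pro}
If $\C$ is locally cartesian closed, then $\Pro(\C)$ has finite limits, and $h$ is fully faithful and preserves finite limits and pushforwards.
\end{lemma}
\begin{proof}
Since $\Pro(\C)=\mathrm{Ind}(\C\op)\op$, it is complete and $h$ is fully faithful and lex. Moreover, every $\Gamma$ is a cofiltered limit of objects $hW_i$, and any such limit satisfies $\Hom(\Gamma,hG)=\colim_i\Hom(W_i,G)$; see~\cite[\S5.3.5]{htt}.

Let $e:E\to V$ and $G\to E$ be maps in $\C$, and let $\Gamma\to hV$ be given. It factors through some $hW_i$, so after reindexing the $W_i$ form a diagram over $V$. Then $\Gamma\times_{hV}hE=\lim_i h(W_i\times_VE)$. As filtered colimits commute with taking fibers,
\[
\Hom_{hE}(\Gamma\times_{hV}hE,hG)\simeq\colim_i\Hom_E(W_i\times_VE,G)\simeq\colim_i\Hom_V(W_i,e_*G)\simeq\Hom_{hV}(\Gamma,h(e_*G)).\qedhere
\]
\end{proof}

Given $e:E\to V$ and $e':E'\to V'$ in $\C$, put $V''=e_*(E\times V')$. Let $e_1:E_1\to V''$ be the pullback of $e$, and let $e_2:E_2\to E_1$ be the pullback of $e'$ along the evaluation $E_1\to V'$. This is the generic composable pair of~\cite{lw}.

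\begin{lemma}\label{lem:generic}
Let $i$ be a functor out of $\C$, into a category with finite limits, that preserves finite limits and pushforwards. Maps $u:\Gamma\to iV''$ correspond naturally to pairs of maps $v:\Gamma\to iV$ and $w:v^*(iE)\to iV'$. If $f=v^*(ie)$ and $g=w^*(ie')$, then $fg$ and $f_*g$ are the pullbacks along $u$ of $i(e_1e_2)$ and $i((e_1)_*e_2)$.
\end{lemma}
\begin{proof}
The correspondence is the universal property of the pushforward $iV''$. Under it, the pair $(f,g)$ is the pullback of $(ie_1,ie_2)$. Composites and pushforwards are stable under pullback.
\end{proof}

\begin{theorem}\label{thm:ext}
Let $\M$ be any 2-category, and let $\C:\M\to\Cat$ be a pseudofunctor with locally cartesian closed values and lex transition functors. Then extensional MATT over $\M$, with the maximal classes, has a model such that $\T\simeq\C$. Every telescope in it is isomorphic to a closed type, and every modality is a dependent right adjoint of its lock.
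\end{theorem}
\begin{proof}
We may assume that $\C$ is strict. Put $\D_p=\Pro(\C_p)$ and $\D^\mu\Gamma=\Gamma\circ\C_\mu$. Whiskering defines $\D$ on 2-cells, which gives a 2-functor $\M^{\mathrm{coop}}\to\Cat$. Define
\[
\Ty_p(\Gamma)=\coprod_{e:E\to V}\Gamma(V),\qquad \Tm_p(\Gamma)=\coprod_{e:E\to V}\Gamma(E),
\]
where $e$ ranges over the morphisms of $\C_p$ and $\tau_p$ applies $\Gamma(e)$. The comprehension of $(e,v)$ is the pullback of $he$ along $v:\Gamma\to hV$.

For any $\mu:p\to q$ we have $(\D^\mu\Gamma)(V)=\Gamma(\C_\mu V)$. Hence the assignment $(e,v)\mapsto(\C_\mu e,v)$ defines a pullback square from $(\D^\mu)^*\tau_p$ to $\tau_q$. This is the asserted dependent right adjoint. It gives (M1) and (M4). It also gives (M3), with $j$ and $\ell$ invertible, and it reduces (M2) to ordinary $\Pi$-types.

Let $A=(e,v)$ be a type over $\Gamma$ and $B=(e',w)$ a type over $\Gamma\ce A$. Apply Lemma~\ref{lem:generic} to $h$, and put
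\[
\Sigma(A,B)=(e_1e_2,u),\qquad \Pi(A,B)=((e_1)_*e_2,u).
\]
These have the right comprehensions. They are strictly stable under substitution, because the first component depends only on $(e,e')$ and $u$ is natural in $\Gamma$. The unit type is given by the identity of the terminal object. Two terms $a,b$ of $(e,v)$ form an element $(a,b)\in\Gamma(E\times_VE)$, and their identity type is $(E\to E\times_VE,\,(a,b))$. Since $\Gamma$ is lex, this type has one term if $a=b$ and none otherwise.

Finally, $h$ is fully faithful and lex, so by induction every telescope is isomorphic to some $hV$. Conversely, $hV$ is the closed type given by $V\to1$. The equation $\Hom(\D^\mu\Gamma,hV)=\Hom(\Gamma,h\C_\mu V)$ is compatible with composition and 2-cells, so $h$ is an equivalence $\C\simeq\T$.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $\C:\L\to\Cat$ be as in Theorem~\ref{thm:ext}, and suppose that $\C_\nu$ has a right adjoint for each $\nu\in\cS$. Then the theorem gives a model over $\LS$ with the maximal classes. In particular, every diagram of elementary topoi and geometric morphisms, of any shape $\L$, models extensional MATT over $\L[\L^\dagger]$.
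\end{corollary}
\begin{proof}
Strictify $\C$ and extend it by the universal property of $\LS$. Right adjoints are lex.
\end{proof}

Compared with~\cite[Theorems~6.3 and~6.5]{matt}, this drops the hypotheses on size and infinite limits, and it enlarges the standard classes to the maximal ones.

\section{Envelopes}\label{sec:env}

\subsection{Diagrams of $\infty$-categories}

A \textbf{marked diagram} $\Q$ of shape $\L$ consists of marked simplicial sets $\Q_p$ with strictly associative and unital actions $N\L(p,q)\times\Q_p\to\Q_q$, such that each $\Q_\mu$ preserves marked edges. A strictly equivariant marked map is an \textbf{equivalence} if it induces equivalences between the localizations at the marked edges. Two diagrams are \textbf{equivalent} if a zigzag of equivalences connects them. A 2-functor into categories with weak equivalences gives a marked diagram by taking nerves.

A \textbf{diagram of $\infty$-categories} is a marked diagram of quasicategories, marked by their equivalences. These are the fibrant objects of the projective model structure on marked diagrams. They model all functors of $(\infty,2)$-categories $\L\to\Cat_\infty$; see~\cite[\S\S A.3.3--A.3.4]{htt} and~\cite{goodwillie}.

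\begin{definition}\label{def:present}
An intensional model \textbf{presents} a diagram $\E$ of $\infty$-categories if its categories $\T_p$ have classes $W_p$ of weak equivalences such that:
\begin{enumerate}[label=(P\arabic*)]
\item $(\T,W)$, replaced by an equivalent strict 2-functor, is a marked diagram equivalent to $\E$.
\item Every telescope has a weak equivalence to a closed type.
\item The weak equivalences between closed types are the equivalences in the sense of type theory, and the inclusion of the closed types in $\T_p$ induces an equivalence of localizations.
\item The maps $j$ of (M3) between telescopes are weak equivalences.
\end{enumerate}
\end{definition}

Thus the closed types at mode $p$ present $\E_p$, the modality $\mu\boxdot-$ computes $\E_\mu$, and these identifications are coherent.

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item For a simplicial set $K$, the last-vertex map $\lv:N(\Delta/K)\to K$ is a localization~\cite[Proposition~7.3.15]{cisinski}. Restriction along a localization is fully faithful on functor $\infty$-categories.
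\item Consider a full subcategory of a combinatorial simplicial model category. Suppose that it is closed under weak equivalence, or that it consists of fibrant--cofibrant objects and is closed under cotensors with simplices. Then its localization embeds fully faithfully in that of the model category. (The second case is dual to~\cite[Proposition~1.3.4.7]{ha}, and the first reduces to it by functorial replacement.)
\item The localization of $[\mathfrak CK,\sSet]$ is $\Fun(K,\Spc)$. For an ordinary category $R$, that of $[R,\sSet]$ is $\Fun(NR,\Spc)$~\cite[Proposition~4.2.4.4]{htt}. Localization of a model category commutes with coslices under cofibrant objects~\cite[Corollary~7.6.13]{cisinski}.
\end{enumerate}

\begin{assumption}\label{ass}
In the rest of this section and the next, $\L$ is a small 2-category, and $\E$ is a diagram of shape $\L$ of small locally cartesian closed $\infty$-categories and lex functors. For each $\nu$ in a class $\cS$, the functor $\E_\nu$ has a right adjoint $\E_{\nu^\dagger}$.
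\end{assumption}

\subsection{Rectification}

\begin{lemma}\label{lem:rect}
There is a 2-functor $\R:\L\to\Cat$ with small values and an equivariant map $\varphi:N\R\to\E$ such that each $\varphi_q$ is a localization.
\end{lemma}
\begin{proof}
Let $F_{p,k}$ be the 2-functor $\L(p,-)\times[k]$. By the enriched Yoneda lemma, equivariant maps $NF_{p,k}\to\E$ are $k$-simplices of $\E_p$. Likewise, 2-natural maps $F_{q,n}\to F_{p,k}$ are $n$-simplices of $NF_{p,k}(q)$. Let $\mathbb A$ be the category of triples $a=(p,k,x)$ with $x:NF_{p,k}\to\E$, whose morphisms are the 2-natural maps over $\E$. Write $F_a=F_{p,k}$.

Let $\R_q$ be the Grothendieck construction of $a\mapsto F_a(q)$. Its objects are pairs $(a,u)$ with $u\in F_a(q)$. A morphism $(a,u)\to(a',u')$ consists of $f:a\to a'$ and an arrow $f(u)\to u'$. The action of $\L$ on the second coordinate makes $\R$ a 2-functor.

Let $\sigma$ be an $n$-simplex of $N\R_q$ with vertices $(a_i,u_i)$. Transporting it along the maps $a_i\to a_n$ gives an $n$-simplex $\bar\sigma$ of $NF_{a_n}(q)$. Let $\varphi(\sigma)$ be the image of $\bar\sigma$ in $\E_q$. This commutes with simplicial operators because the morphisms of $\mathbb A$ lie over $\E$. It is equivariant because they are 2-natural.

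Define $s:\Delta/\E_q\to\R_q$ by sending a $k$-simplex $x$ to $((q,k,x),(1_q,k))$. Then $\varphi s=\lv$. For $\sigma$ as above, $\bar\sigma$ is a morphism $(q,n,\varphi\sigma)\to a_n$ of $\mathbb A$ that carries $(1_q,n)$ to $u_n$. It therefore gives a morphism $s(\varphi\sigma)\to\lv(\sigma)$ of $\R_q$, which $\varphi$ sends to a degenerate edge. These morphisms are natural in $\sigma\in\Delta/N\R_q$. Indeed, for $\theta:[m]\to[n]$, both composites $s(\varphi(\sigma\theta))\to\lv(\sigma)$ consist of the morphism $\bar\sigma\theta$ of $\mathbb A$ and the arrow $\bar\sigma(\theta m)\to\bar\sigma(n)$.

Let $\gamma$ be the localization of $\R_q$ at the maps inverted by $\varphi$, and write $\varphi\simeq\bar\varphi\gamma$. By (F1) and $\varphi s=\lv$, we have $\gamma s\simeq\bar s\circ\lv$ for some $\bar s$ with $\bar\varphi\bar s\simeq1$. On $\Delta/N\R_q$ we have
\[
\bar s\bar\varphi\gamma\circ\lv\simeq\bar s\circ\lv\circ(\Delta/\varphi)\simeq\gamma s\circ(\Delta/\varphi)\simeq\gamma\circ\lv,
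\]
the last step by the natural transformation just constructed. Since $\gamma\circ\lv$ is a composite of localizations, $\bar s\bar\varphi\simeq1$.
\end{proof}

\subsection{Existence of envelopes}

Let $\Y$ be a 2-functor from $\L\op$ to simplicial categories, simplicial functors, and strict natural transformations. Put $\P_p=[\Y_p,\sSet]$, computed in a universe much larger than $\Y$. Restriction makes $\P$ a 2-functor on $\L$. Give $\P_p$ the injective model structure, and write $\bP_p$ for its localization. Each $\P_\mu$ preserves weak equivalences, and so induces a functor $\bP_\mu$.

\begin{definition}\label{def:env}
An \textbf{envelope} of $(\E,\cS)$ is such a $\Y$, together with full subcategories $\P^\circ_p\subseteq\P_p$ that are closed under weak equivalence and under the functors $\P_\mu$, satisfying the following.
\begin{enumerate}[label=(E\arabic*)]
\item The marked diagram $\P^\circ$ is equivalent to $\E$. By (F2) this gives fully faithful functors $\iota_p:\E_p\to\bP_p$ with $\bP_\mu\iota_p\simeq\iota_q\E_\mu$.
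\item Each $\iota_p$ preserves finite limits and pushforwards.
\item For $\nu:p\to q$ in $\cS$, the right adjoint of $\bP_\nu$ carries the image of $\iota_q$ into that of $\iota_p$. It then restricts to $\E_{\nu^\dagger}$.
\end{enumerate}
\end{definition}

Let $\Z_p=\Pro(\E_p)\op$ be the $\infty$-category of lex functors from $\E_p$ to small spaces. The evaluation functor
\[
\ev:\E_p\to\Fun(\Z_p,\Spc),\qquad \ev(A)(z)=z(A),
\]
is $h$ followed by the Yoneda embedding of $\Pro(\E_p)$. A Yoneda embedding preserves the limits and pushforwards that exist. So by Lemma~\ref{lem:pro}, $\ev$ is fully faithful and preserves finite limits and pushforwards.

\begin{proposition}\label{prop:enva}
If every $\nu\in\cS$ has a right adjoint in $\L$, then $(\E,\cS)$ has an envelope.
\end{proposition}
\begin{proof}
Take $\R$ from Lemma~\ref{lem:rect}. Then $\Z_p$ is a full subcategory of $\Fun(N\R_p,\Spc)$. Let $\Y_p$ be the \emph{ordinary} category of those functors from $\R_p$ to small simplicial sets whose image lies in $\Z_p$. Since the functors $\E_\mu$ are lex, precomposition makes $\Y$ a 2-functor on $\L\op$.

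Give $[\R_p,\sSet]$ the injective model structure, in which every object is cofibrant. By (F2) and (F3), the functor $\xi:N\Y_p\to\Z_p$ is a localization, and so is $N(y/\Y_p)\to\xi y/\Z_p$ for each $y$. Hence
\[
\xi^*:\Fun(\Z_p,\Spc)\to\Fun(N\Y_p,\Spc)\simeq\bP_p
\]
is fully faithful. It clearly preserves limits.

It also preserves pushforwards. Let $f:A\to B$ and $X\to A$ be maps in $\Fun(\Z_p,\Spc)$, and let $b\in B(z)$. Restricting to $z/\Z_p$ and taking fibers over $b$ gives a map $X_b\to A_b$ in $\Fun(z/\Z_p,\Spc)$. The fiber of $(f_*X)(z)$ over $b$ is the space of sections of this map, and the same formula holds over $\Y_p$. On these fibers, the comparison map $\xi^*(f_*X)\to(\xi^*f)_*(\xi^*X)$ at $y$ restricts sections along $N(y/\Y_p)\to\xi y/\Z_p$. This is an equivalence because that functor is a localization.

Now the functors $\R_p\to\P_p$ given by $r\mapsto(y\mapsto y(r))$ are strictly 2-natural, and they induce $\xi^*\circ\ev$ on localizations. Let $\P_p^\circ$ be the closure of the image under weak equivalence. The zigzag $\E\leftarrow N\R\to N\P^\circ$ proves (E1), with $\iota_p=\xi^*\circ\ev$, and we have proved (E2). If $\nu\dashv\nu'$ in $\L$, then $\bP_\nu\dashv\bP_{\nu'}$, which gives (E3).
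\end{proof}

\begin{proposition}\label{prop:envb}
If $\L$ is an ordinary category, then $(\E,\cS)$ has an envelope.
\end{proposition}
\begin{proof}
Precomposition makes $\Z$ a strict functor on $\L\op$. As there are no 2-cells to consider, we may take $\Y_p=\mathfrak C\Z_p$. Let $\P'_p\subseteq\P_p$ consist of the objectwise Kan complexes. By (F3), there are maps
\[
N\P_p\longleftarrow N\P'_p\longrightarrow\Fun(\Z_p,\Spc)\xleftarrow{\ \ev\ }\E_p,
\]
strictly natural in $p$, of which the first two induce equivalences of localizations. Restricting to the objects equivalent to values of $\ev$ defines $\P^\circ$ and proves (E1) and (E2).

For $\nu\in\cS$, the lex functors $\E_\nu\dashv\E_{\nu^\dagger}$ induce an adjunction between $\Z_p$ and $\Z_q$ by precomposition. Precomposing once more shows that the right adjoint of $\bP_\nu$ is restriction along $z\mapsto z\circ\E_{\nu^\dagger}$. This functor sends $\ev(A)$ to $\ev(\E_{\nu^\dagger}A)$, which proves (E3).
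\end{proof}

\section{MATT in an envelope}\label{sec:model}

Fix an envelope, and give $\LS$ the standard classes. We first interpret MATT in all of $\P$, and then cut the model down to $\E$.

\subsection{Universes and the cobar construction}

In $\P_p$ the cofibrations are the monomorphisms and the weak equivalences are objectwise. \emph{Fibration} means injective fibration. We call a map \textbf{sharply fibered} if it is objectwise a Kan fibration; this includes all fibrations. Since $\sSet$ is right proper, the pullbacks of a sharply fibered map are homotopy pullbacks, and pulling back along it preserves acyclic cofibrations. It also follows that a weak equivalence between sharply fibered maps over $B$ remains one after pullback along any $B'\to B$.

A map $X\to B$ is \textbf{$\kappa$-small} if all fibers of the functions $X(y)_k\to B(y)_k$ have cardinality less than $\kappa$. We use the following theorem of Shulman~\cite[Theorem~5.22 and \S8]{univ}.

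\begin{theorem}\label{thm:shulman}
For every sufficiently large inaccessible $\kappa$ there is a $\kappa$-small fibration $\pi:\widetilde U\to U$ in $\P_p$ such that $U$ is fibrant, $\pi$ satisfies the univalence axiom, and the following \textbf{realignment} property holds. If $X\to B$ is a $\kappa$-small fibration and $B'\subseteq B$, then every pullback square from $X|_{B'}\to B'$ to $\pi$ extends to a pullback square from $X\to B$ to $\pi$.
\end{theorem}

Choose an inaccessible $\kappa_0$ to which this applies at every mode. We take it larger than $\Y$, and so large that every $\iota_p(e)$ is represented by a fibration between $\kappa_0$-small fibrant objects.

\begin{lemma}\label{lem:tower}
There are inaccessibles $\kappa_0<\kappa_1<\dots<\kappa_\omega$ and, at each mode, maps $\pi_n:\widetilde U_n\to U_n$ as in Theorem~\ref{thm:shulman} for $\kappa_n$, for $n\le\omega$, with the following properties. For $n<\omega$ the object $U_n$ is $\kappa_{n+1}$-small. For $m<n$ we have $U_m\subseteq U_n$, and $\pi_m$ is the restriction of $\pi_n$.
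\end{lemma}
\begin{proof}
Given the data below $n$, choose $\kappa_n$ larger than all of it, and take $\pi:\widetilde U\to U$ for $\kappa_n$. By realignment, classify the $\pi_m$ for $m<n$ by compatible maps $U_m\to U$. Factor $\bigcup_{m<n}U_m\to U$ as a monomorphism followed by an acyclic fibration $U_n\to U$, and let $\pi_n$ be the pullback of $\pi$. Fibrancy and univalence are inherited. So is realignment, by lifting against $U_n\to U$.
\end{proof}

The next lemma records the cobar construction of~\cite[\S\S7--8]{univ} in the form we need.

\begin{lemma}\label{lem:cobar}
Every sharply fibered map $X\to B$ factors as an acyclic cofibration $X\to\mathsf FX$ followed by a fibration $\mathsf FX\to B$. The factorization is functorial and commutes with pullback in $B$. If $X\to B$ is $\kappa_n$-small, so is $\mathsf FX\to B$.
\end{lemma}
\begin{proof}
Let $\mathsf BX$ be the bar construction, that is, the realization of
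\[
[k]\mapsto\coprod_{y_0,\dots,y_k}X(y_0)\times\Y_p(y_0,y_1)\times\dots\times\Y_p(y_{k-1},y_k)\times\Y_p(y_k,-).
\]
The augmentation $\mathsf BX\to X$ is a weak equivalence. If $X\to X'$ is monic, the relative latching maps are coproducts of maps $i\times\Y_p(y_k,-)$, with $i$ a monomorphism of simplicial sets. So $\mathsf BX\to\mathsf BX'$ is a projective cofibration. Hence $\mathsf B$ takes acyclic cofibrations to projective acyclic cofibrations, and its right adjoint $\mathsf C$ takes sharply fibered maps to fibrations.

We have $\mathsf CX(y)=\Map(\mathsf B\Y_p(y,-),X)$. Since $\mathsf B\Y_p(y,-)$ is $\kappa_0$-small and $\kappa_n$ is inaccessible, $\mathsf C$ preserves $\kappa_n$-small maps. Inserting $1_y$ gives an extra degeneracy, so $\mathsf B\Y_p(y,-)\to\Y_p(y,-)$ is a simplicial homotopy equivalence with a section. Therefore $X\to\mathsf CX$ is an acyclic cofibration.

Put $\mathsf FX=B\times_{\mathsf CB}\mathsf CX$. By right properness, $\mathsf FX\to\mathsf CX$ is a weak equivalence. So $X\to\mathsf FX$ is a monic weak equivalence. Compatibility with pullback holds because $\mathsf C$ preserves limits.
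\end{proof}

\subsection{The outer model}

Each restriction functor $\P_\mu$ has simplicial adjoints on both sides, given by Kan extension. Choosing right adjoints $\P_{\nu^\dagger}$ extends $\P$ to a 2-functor on $\LS$, in which every $\P_\mu$ still has a left adjoint $\D^\mu$. These left adjoints form a pseudofunctor on $\LS^{\mathrm{coop}}$, with $\D_p=\P_p$.

\begin{lemma}\label{lem:pres}
For $\varrho\in\L$, the functor $\P_\varrho$ preserves acyclic cofibrations, sharply fibered maps, and $\kappa_n$-small maps. For $\nu\in\cS$, the functor $\P_{\nu^\dagger}$ preserves fibrations and $\kappa_n$-small maps. Hence, for tangible $\mu$, the functor $\P_\mu$ takes $\kappa_n$-small fibrations to $\kappa_n$-small sharply fibered maps.
\end{lemma}
\begin{proof}
The first three classes are defined objectwise. In particular $\P_\nu$ is left Quillen, so $\P_{\nu^\dagger}$ is right Quillen. The latter preserves small maps because $\P_{\nu^\dagger}X(y)=\Map(\P_\nu\Y_p(y,-),X)$ and $\P_\nu\Y_p(y,-)$ is $\kappa_0$-small.
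\end{proof}

\begin{proposition}\label{prop:outer}
Let $\tau_p$ be the map of presheaves represented by $\pi_\omega$. Then $(\D,\tau)$ is an intensional model of MATT over $\LS$, and the subpresheaves $\Hom(-,U_n)$ are closed under all its type formers.
\end{proposition}
\begin{proof}
By adjunction, $(\D^\mu)^*\tau_p$ is represented by $\P_\mu\pi_\omega$. This gives (M1).

For the type formers we use Voevodsky's method of universal instances~\cite{kl}. For each former, the inputs drawn from $U_n$ are represented by an object $I_n$, with $I_0\subseteq I_1\subseteq\dots\subseteq I_\omega$. We will give a fibration over $I_\omega$ whose restriction to each $I_n$ is $\kappa_n$-small. Realignment then lets us choose classifying maps $I_n\to U_n$ recursively, each extending the last, and finally a map $I_\omega\to U_\omega$ extending their union. Composition with this map is strictly stable under substitution and preserves each $\Hom(-,U_n)$. The fibrations are as follows.
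\begin{itemize}
\item \emph{Unit.} Take $I_n=1$ and the identity map.
\item \emph{Modal $\Pi$.} Let $I_n$ represent pairs $A:\Gamma\to\P_\mu U_n$ and $B:A^*\P_\mu\widetilde U_n\to U_n$. Such an object exists by local cartesian closure. Push the generic $B$ forward along the generic $A$. The latter is sharply fibered by Lemma~\ref{lem:pres}, so pullback along it preserves acyclic cofibrations, and the pushforward is a fibration. It is small over $I_n$ by inaccessibility. This gives (M2).
\item \emph{$\Sigma$.} Use the same $I_n$ with $\mu=1$, and compose the two generic fibrations.
\item \emph{Identity.} Take $I_n=\widetilde U_n\times_{U_n}\widetilde U_n$ and the fiberwise path object, formed by cotensoring with $\Delta^1$ over $U_\omega$.
\item \emph{Positive modalities.} Take $I_n=\P_\mu U_n$, and apply Lemma~\ref{lem:cobar} to $\P_\mu\pi_\omega$. The universal $j$ is the acyclic cofibration $\P_\mu\widetilde U_\omega\to\mathsf F\P_\mu\widetilde U_\omega$.
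\item \emph{Negative modalities.} Take $I_n=\P_{\nu^\dagger}U_n$ and the fibration $\P_{\nu^\dagger}\pi_\omega$. Its classifying square is (M4).
\end{itemize}

It remains to construct the eliminators. Let $\varrho$ be transparent. By Lemma~\ref{lem:pres}, $\P_\varrho j$ is an acyclic cofibration between sharply fibered maps over $\P_{\varrho\mu}U_\omega$. Since $\P_\varrho$ preserves pullbacks, the map $\ell$ in (M3) is the pullback of $\P_\varrho j$ along $A:\Gamma\to\P_{\varrho\mu}U_\omega$. So $\ell$ is an acyclic cofibration, and it lifts against every fibration. By local cartesian closure, the triples consisting of $A$, a type over the codomain of $\ell$, and a lift of $\ell$ are represented by a single object. We choose an extension there and pull it back, which makes the choice natural in $\Gamma$.

The inclusion of constant paths is also an acyclic cofibration between fibrations over $U_\omega$, so the same argument gives the eliminator for identity types. Function extensionality holds in these model categories, as in~\cite{kl,univ}.
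\end{proof}

The last argument also gives identity elimination framed by any transparent $\varrho$ (``crisp identity induction''), with its judgmental computation rule.

\subsection{Inner types}

Call a family $\K$ of classes of morphisms $\K_p\subseteq\E_p$ \textbf{closed} if it satisfies three conditions. Each $\K_p$ contains the equivalences. Each is closed under pullback, composition, diagonals, and pushforward of members along members. The family is preserved by all the functors $\E_\mu$ and $\E_{\nu^\dagger}$.

A \textbf{$\K$-map} is a map of $\P_p$ whose image in $\bP_p$ is a pullback of $\iota_p(e)$ for some $e\in\K_p$. A \textbf{$\K$-type} is a type of the outer model whose comprehension is a $\K$-map. When $\K$ consists of all morphisms, we speak of \textbf{inner} maps and types.

\begin{lemma}\label{lem:inner}
Let $\K$ be closed. If $\mu$ is tangible and $A\in\Ty_p(\D^\mu\Gamma)$ is a $\K$-type, then $\Gamma\ce^\mu A\to\Gamma$ is a $\K$-map. The $\K$-types are closed under substitution and under all type formers.
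\end{lemma}
\begin{proof}
Write $\Gamma'=\D^\mu\Gamma$, and suppose that $A$ comes from $e\in\K_p$. Represent $\iota e$ by a fibration $\bar e:\bar E\to\bar V$ between fibrant objects. Then there is a map $v:\Gamma'\to\bar V$ such that the fibrations $\Gamma'\ce A$ and $v^*\bar E$ are equivalent over $\Gamma'$. They are fibrant and cofibrant in $\P_p/\Gamma'$, and so are simplicially homotopy equivalent over $\Gamma'$.

The simplicial right adjoint $\P_\mu$ preserves pullbacks and fiberwise simplicial homotopy equivalences. Moreover, $\Gamma\ce^\mu A$ is the pullback of $\P_\mu(\Gamma'\ce A)$ along the unit $\Gamma\to\P_\mu\Gamma'$. So $\Gamma\ce^\mu A$ is weakly equivalent over $\Gamma$ to a pullback of $\P_\mu\bar e$. The map $\P_\mu\bar e$ is sharply fibered, so this is a homotopy pullback. By (E1) and (E3), $\P_\mu\bar e$ represents $\iota(\E_\varrho e)$ if $\mu\cong\varrho$, and $\iota(\E_\varrho\E_{\nu^\dagger}e)$ if $\mu\cong\varrho\nu^\dagger$. This proves the first claim.

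Closure under both kinds of modality follows, since their comprehensions are weakly equivalent over $\Gamma$ to $\Gamma\ce^\mu A$ or $\Gamma\ce^{\nu^\dagger}A$. Substitution is a homotopy pullback, and the unit type is clear. An identity type of $A$ is a homotopy pullback of the diagonal of $\iota e$, which is $\iota$ of the diagonal of $e$.

Finally, for sharply fibered $f$ the adjunction $f^*\dashv f_*$ is Quillen, and it presents pullback and pushforward in $\bP_q$. So closure under $\Sigma$ and modal $\Pi$ follows from the first claim and Lemma~\ref{lem:generic}, which applies to $\iota$ by (E2).
\end{proof}

\begin{theorem}\label{thm:inner}
The inner types, with all their terms, form an intensional model of MATT over $\LS$ that presents $\E$. On closed types, $\nu\ngm-$ computes $\E_{\nu^\dagger}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:inner}, the structure of Proposition~\ref{prop:outer} restricts to the inner types. We check Definition~\ref{def:present}, using the weak equivalences of $\P_p$.

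Since $\iota$ is fully faithful and lex, an inner map with codomain in $\P^\circ_p$ has its domain in $\P_p^\circ$. By induction and Lemmas~\ref{lem:pres} and~\ref{lem:inner}, every telescope lies in $\P^\circ_p$, is $\kappa_\omega$-small, and is objectwise Kan. Up to isomorphism, the closed types are exactly the $\kappa_\omega$-small fibrant objects of $\P^\circ_p$. They are closed under cotensors with simplices, and they include a representative of every $\iota(V)$. So by (F2), their inclusion in $\P_p^\circ$ induces an equivalence of localizations.

Applying Lemma~\ref{lem:cobar} over the terminal object gives a natural weak equivalence from each telescope to a closed type. This proves (P2). It also shows that the inclusion of the closed types in $\T_p$ is an equivalence on localizations, and hence so is $\T_p\subseteq\P^\circ_p$.

Because $\D^\varrho\dashv\P_\varrho$, the pseudofunctor $\T$ is equivalent to the restriction of the 2-functor $\P$ to the objects isomorphic to telescopes. Thus (E1) gives (P1). Weak equivalences between closed types are simplicial homotopy equivalences, and identity types are path objects, so (P3) holds. The maps $j$ are acyclic cofibrations, which is (P4).

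Lastly, for a closed type $X=\diamond\ce A$ the comprehension of $\nu\ngm A$ is $\P_{\nu^\dagger}X$. As $X$ is fibrant, the final claim is (E3).
\end{proof}

\subsection{Inner universes}

A map $\upsilon:\widetilde V\to V$ in a locally cartesian closed $\infty$-category is \textbf{univalent} if, for every $\Gamma$, pulling it back embeds $\Map(\Gamma,V)$ as a union of components in the core of the slice over $\Gamma$. Equivalently, the map from $V$ to the object of equivalences between fibers of $\upsilon$ is invertible. That object is built from finite limits and pushforwards, so $\iota$ preserves univalence. A fibration between fibrant objects that satisfies the univalence axiom represents a univalent map. See~\cite[\S\S3 and~7]{gk} for these facts.

\begin{definition}
A \textbf{hierarchy} on $(\E,\cS)$ is a sequence of closed families $\K^0\subseteq\K^1\subseteq\cdots$ such that each $\K^n_p$ consists of the pullbacks of a univalent map $\upsilon_n:\widetilde V_n\to V_n$, and $V_n\to1$ lies in $\K_p^{n+1}$.
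\end{definition}

\begin{theorem}\label{thm:univ}
If $(\E,\cS)$ has a hierarchy, then the model of Theorem~\ref{thm:inner} has univalent universes, and the $n$th universe represents $V_n$.
\end{theorem}
\begin{proof}
Let $\Ty^n(\Gamma)$ consist of the $\K^n$-types in $\Hom(\Gamma,U_n)$. These subpresheaves increase with $n$. They are closed under all type formers by Proposition~\ref{prop:outer} and Lemma~\ref{lem:inner}.

By the choice of $\kappa_0$, the map $\iota\upsilon_n$ is classified by some $c:\iota V_n\to U_n$ in $\bP_p$. Both $\iota\upsilon_n$ and $\pi_n$ are univalent, so $c$ is a monomorphism in $\bP_p$. That is, $c$ is objectwise an equivalence onto a union of components. These components form a subobject $U_n'\subseteq U_n$, which represents $\iota V_n$. The inclusion $U'_n\to U_n$ is a fibration, since an acyclic cofibration is objectwise surjective on components. So $U'_n$ is fibrant.

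By univalence of $\pi_n$, a map $\Gamma\to U_n$ is a $\K^n$-type exactly when it factors through $c$ up to homotopy. This happens exactly when it lands in $U_n'$. Thus $U_n'$ represents $\Ty^n$. The fibration $U'_n\to1$ is $\kappa_{n+1}$-small and is a $\K^{n+1}$-map, so it is the comprehension of a closed type in $\Ty^{n+1}$. Finally, the path object of $U'_n$ is the restriction of that of $U_n$. So $U_n'$ inherits the univalence axiom.
\end{proof}

\section{Diagrams of $\infty$-topoi}\label{sec:topoi}

Propositions~\ref{prop:enva} and~\ref{prop:envb} and Theorems~\ref{thm:inner} and~\ref{thm:univ} now give our main result.

\begin{theorem}\label{thm:main}
Let $\E$ be a diagram of locally cartesian closed $\infty$-categories and lex functors, indexed by a small 2-category $\L$. Let $\cS$ be a class of morphisms that $\E$ sends to left adjoints. Suppose that either
\begin{enumerate}[label=(\alph*)]
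\item every morphism in $\cS$ has a right adjoint in $\L$, or
\item $\L$ is an ordinary category.
\end{enumerate}
Then $\E$ is presented by an intensional model of MATT over $\LS$ with the standard classes, whose negative modalities compute the right adjoints. If $(\E,\cS)$ has a hierarchy, the model has univalent universes.\qed
\end{theorem}

\begin{corollary}\label{cor:any}
Let $\M$ be any small 2-category. Every diagram of shape $\M$ of locally cartesian closed $\infty$-categories and lex functors is presented by an intensional model of MATT over $\M$ with the maximal classes, and in particular by a model of MTT. Given a hierarchy, the model has univalent universes.
\end{corollary}
\begin{proof}
Apply case (a) with $\L=\M$ and with $\cS$ the class of all left adjoints, and restrict along $\M\to\M[\cS^\dagger]$. Each formal adjoint $\nu^\dagger$ is isomorphic to the right adjoint of $\nu$ in $\M$. So (M4) transfers to the latter, and the telescopes are unchanged up to isomorphism.
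\end{proof}

For the next theorem, $\infty$-topoi are taken relative to a universe in which every cardinal lies below an inaccessible one, and the shape is small for that universe.

\begin{theorem}\label{thm:topos}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every diagram of Grothendieck $\infty$-topoi and accessible lex functors, indexed by any 2-category $\M$, is presented by an intensional model of MATT over $\M$ with the maximal classes and univalent universes.
\item Every diagram of Grothendieck $\infty$-topoi and inverse image functors, indexed by an ordinary category $\L$, is presented by an intensional model of MATT over $\L[\L^\dagger]$ with the standard classes and univalent universes. Its negative modalities compute the direct images.
\end{enumerate}
\end{theorem}
\begin{proof}
We only need to construct a hierarchy. Write each $\E_p$ as an accessible lex localization of a presheaf $\infty$-category. An accessible functor between presentable $\infty$-categories preserves $\lambda$-filtered colimits and $\lambda$-compact objects for all sufficiently large inaccessible $\lambda$~\cite[\S5.4.2]{htt}. Take $\lambda$ larger than the sites, and large enough in this sense for the inclusions, the reflectors, and all the functors $\E_\mu$ and $\E_{\nu^\dagger}$.

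An object of $\E_p$ is then $\lambda$-compact exactly when its values as a presheaf are $\lambda$-small. Consequently, a map is relatively $\lambda$-compact exactly when it has $\lambda$-small fibers objectwise. The inclusion into presheaves preserves finite limits and pushforwards. By inaccessibility, these maps are therefore closed under pullback, composition, diagonals, and pushforward.

Let $F$ be one of the functors $\E_\mu$ or $\E_{\nu^\dagger}$, and let $f:X\to Y$ be relatively $\lambda$-compact. Write $Y$ as a $\lambda$-filtered colimit of $\lambda$-compact objects $Y_i$. A map from a $\lambda$-compact object to $FY$ factors through some $FY_i$. The pullback of $Ff$ to $FY_i$ is $F(X\times_YY_i)\to FY_i$, a map between $\lambda$-compact objects. So $Ff$ is relatively $\lambda$-compact.

Thus the relatively $\lambda$-compact maps form a closed family. For large $\lambda$ they have a classifier~\cite[Theorem~6.1.6.8]{htt}, which is univalent by definition. Choose such cardinals $\lambda_0<\lambda_1<\cdots$ so that the classifying objects for $\lambda_n$ are $\lambda_{n+1}$-compact.
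\end{proof}

\begin{example}\label{eg:local}
Let $\E$ be an $\infty$-topos that is local over some base, with adjoints $\Delta\dashv\Gamma\dashv\nabla$ of which the outer two are fully faithful. Replace $\E$ by the equivalent $\infty$-category of diagrams $X_0\to X_1\to X_2$ in which $X_0$ is in the image of $\Delta$, $X_2$ is in the image of $\nabla$, and $\Gamma$ inverts both maps. The three endpoint-preserving monotone maps $[2]\to[2]$ act on it strictly by precomposition. They form the mode theory $\flat\le1\le\sharp$ of spatial type theory~\cite{cohesion}, in which $\flat\dashv\sharp$. So the version of that theory with locks has a univalent model in every local $\infty$-topos. No cohesion is needed.
\end{example}

\begin{example}
For the $\infty$-topos of parametrized spectra over spaces we have $\Delta\simeq\nabla$. The diagrams of Example~\ref{eg:local} may then be replaced by retractions $X_0\to X_1\to X_0$. The identity of the walking retraction and its constant endofunctor at $X_0$ span a 2-category with a self-adjoint idempotent $\natural$, which acts by precomposition. Theorem~\ref{thm:topos} gives a univalent model for this mode theory. This is the intended setting of~\cite{rfl}, which lay outside the scope of~\cite{matt}.
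\end{example}

We now show that the alternative (a) or (b) cannot be dropped from Theorem~\ref{thm:main}. Let $\L$ have objects $2,1,0$ and nonidentity morphisms $\mu:2\to1$, $\varrho:1\to0$, and $\varrho\mu$. Let it have a single nonidentity 2-cell $t:\mu\Rightarrow\mu$, with $t^2=1$. Necessarily $\varrho t=1$. The nerve $B=N\L(2,1)$ is the classifying space of $\mathbb Z/2$. Put
\[
K_0=\partial\Delta^1,\qquad K_1=\Delta^1,\qquad K_2=(B\times\Delta^1)\amalg_{B\times\partial\Delta^1}\partial\Delta^1,\qquad \E_i=\Fun(K_i,\Spc).
\]
The evident maps $K_0\to K_1$, $B\times K_1\to K_2$, and $K_0\to K_2$ make $\E$ a diagram of shape $\L$ by restriction. Its values are presheaf $\infty$-topoi. Its functors preserve all limits and colimits, and so are inverse images.

\begin{theorem}\label{thm:no}
If $\varrho\in\cS$, then no model of MATT over $\LS$ with the standard classes presents this diagram $\E$.
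\end{theorem}
\begin{proof}
Let $\Q$ be any diagram of $\infty$-categories of shape $\L$. Each $z\in\Q_2$ has an orbit $o_z:B\to\Q_1$, and $\Q_\varrho o_z$ is the constant functor at $\Q_{\varrho\mu}z$. Consider the following condition.
\begin{quote}
$(*)$ For every $z\in\Q_2$ there is an $x\in\Q_1$ and a natural transformation $c$ from $o_z$ to the constant functor at $x$, such that $\Q_\varrho c$ is homotopic to the constant transformation at a split monomorphism.
\end{quote}
This condition on $z$ is invariant under equivalences in $\Q_2$, since these induce constant transformations after applying $\Q_\varrho$. Hence $(*)$ is preserved and reflected by equivalences between diagrams of $\infty$-categories. By functorial fibrant replacement, it is an invariant of marked diagrams up to equivalence.

\emph{A presented diagram satisfies $(*)$.} Let $z\in\T_2$. By (P2), choose a weak equivalence $w:\T_\varrho\T_\mu z\to\diamond\ce A$ to a closed type. Since $\varrho^\dagger$ is tangible, we can form the telescope $x=\diamond\ce^{\varrho^\dagger}A$, weakening $A$ along $\D^{\varrho^\dagger}\diamond\to\diamond$. The adjunction $\varrho\dashv\varrho^\dagger$ gives $\D^\varrho\dashv\D^{\varrho^\dagger}$. So on telescopes $\T_\varrho\cong\D^{\varrho^\dagger}$, and (M1) gives a natural bijection
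\[
\Hom(\Delta,x)\cong\Hom(\T_\varrho\Delta,\diamond\ce A),\qquad \Delta\in\T_1.
\]
By naturality it has the form $g\mapsto\epsilon\circ\T_\varrho g$ for some $\epsilon$. These data persist when $\T$ is replaced by an equivalent strict 2-functor, as in (P1).

Let $c:\T_\mu z\to x$ correspond to $w$, and let $t_z$ be the automorphism of $\T_\mu z$ induced by $t$. Since $\varrho t=1$, we have $\T_\varrho(t_z)=1$. So $c\,t_z$ also corresponds to $w$, and therefore $c\,t_z=c$. Thus $c$ is a strict natural transformation from $o_z$ to a constant functor, and its image under $\T_\varrho$ is the constant transformation at $\T_\varrho c$. As $\epsilon\circ\T_\varrho c=w$, the map $\T_\varrho c$ becomes a split monomorphism in the localization. Every object of the localization of $\T_2$ is equivalent to a telescope, so $(*)$ holds.

\emph{The diagram $\E$ does not satisfy $(*)$.} An object of $\E_2$ is a pair of spaces $Z_0,Z_1$ with a map $B\to\Map(Z_0,Z_1)$. Let $z$ have $Z_0=1$ and $Z_1=B$, with an equivalence $\zeta:B\to\Map(1,B)$ as its structure map.

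Suppose that $x=(X_0\to X_1)$ and $c$ are as in $(*)$. Then $c$ is a commutative square in $\Fun(B,\Spc)$ between constant functors. Its top edge $1\to B$ is $\zeta$, and its bottom edge is constant at $X_0\to X_1$. Its sides are homotopic to constant transformations at split monomorphisms $g_0:1\to X_0$ and $g_1:B\to X_1$.

The space of transformations between the constant functors at $1$ and at $X_1$ is $\Map(B,X_1)$. The square therefore says that $g_1\zeta:B\to X_1$ is homotopic to a constant map. Since $g_1$ has a retraction and $\zeta$ is an equivalence, $B$ is contractible. But $\pi_1B=\mathbb Z/2$.
\end{proof}

\begin{remark}
By Corollary~\ref{cor:any}, the same $\E$ is presented by a model of MTT over $\L$. So the obstruction comes entirely from adjoining $\varrho^\dagger$. The proof applies equally to the maximal classes on $\L[\varrho^\dagger]$. Hence Corollary~\ref{cor:any} also shows that $\E$ does not extend to a diagram on the strict 2-category $\L[\varrho^\dagger]$, even though each individual adjunction of $\infty$-categories is homotopy coherent~\cite{rv}. This is why Corollary~\ref{cor:ext} has no unrestricted $\infty$-categorical analogue.
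\end{remark}

\section{Conclusion and future work}

Infinite limits play no essential role in the semantics of MATT. Any lex diagram of locally cartesian closed categories or $\infty$-categories, indexed by the mode theory, is presented by a model. In the homotopical setting, a mode theory that names a right adjoint asserts more than the existence of that adjoint, and Theorem~\ref{thm:no} shows that the additional coherence can fail.

Our results leave the following questions open.
\begin{enumerate}
\item We have not constructed inductive or higher inductive types with judgmental computation rules. Can they be added to the model of Theorem~\ref{thm:topos}, with the universes closed under them?
\item Conditions (a) and (b) of Theorem~\ref{thm:main} are sufficient, and $(*)$ is one obstruction. Exactly which diagrams on $\L$ are presented by a model over $\LS$ with the standard classes?
\item In Theorem~\ref{thm:ext} every modality has a judgmental $\eta$-rule, whereas in Theorem~\ref{thm:main} we obtain this only for right adjoints. Which diagrams of $\infty$-categories allow it for all modalities?
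\item Corollary~\ref{cor:any} is the essential surjectivity part of an internal language correspondence. Does the full correspondence of~\cite{maruyama,petrowitsch} extend to MATT?
\end{enumerate}

\end{document}
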